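# Merger Simulation When the Game Is Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A merger simulation needs a model of the game that firms play. Flexible supply models avoid choosing one, but they are identified only at ownership structures that appear in the data. This paper shows that the game itself is identified from a single ownership structure. Each single-product firm chooses an unknown strategic variable and maximizes an unknown weighted sum of profits. An unknown smooth map turns actions into sales, and each firm has an action with which it sells nothing. Given demand and a rank condition, the pre-merger supply function determines costs, profit weights, and the game up to a relabeling of actions. It therefore determines the equilibria after any merger. The rank condition is automatic for triopolies and for logit Bertrand or Cournot competition with a common profit weight below one. Counterexamples show that the exit action, the rank condition, and data on markets with small firms cannot be dropped. For aggregative games, including one-nest nested logit, merger effects are also identified with multiproduct firms.

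## 1 Introduction

An agency reviewing a merger must forecast prices under an ownership structure that does not yet exist. Merger simulation (Werden and Froeb, 1994; Nevo, 2000) does so by assuming a game, usually Nash price setting, and changing who collects the profits. The forecast depends on that game, and Peters (2006) attributes part of the forecast errors in airline mergers to the supply side.

Chiang, Collison, Magnolfi and Sullivan (2025), henceforth CCMS, replace the assumed game with a nonparametric supply function. Their identification theorem recovers this function at the ownership structures present in the data. It does not say how the function changes when ownership changes, and they caution against using it for mergers with no precedent. The researcher seems forced either to assume the game or to have seen a similar merger already.

A count suggests that this choice is unavoidable. A merger's effect depends on how each firm's action moves each rival's sales. With $J$ firms there are $J(J-1)$ such responses, while markups reveal only $J$ first-order conditions.

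This paper shows that the count overlooks two facts. First, in a Nash game all the responses are partial derivatives of one map from actions to sales, so $J$ functions generate them. Second, a firm that shuts down sells nothing whatever its rivals do. The first fact turns the first-order conditions into a system of partial differential equations for the game. The second supplies boundary values.

Our main result, Theorem 1, is that this boundary problem has only one solution. Monopoly margins reveal costs, the margins of small firms reveal profit weights, and the remaining margins reveal the strategic variables. These variables need not be prices, quantities, or members of any parametric family. No variation in ownership is used. We also recover the supply function from cost shifters without a completeness assumption, and prove that the game depends stably on it when firms maximize their own profits.

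The result has costs. The game must be static with simultaneous moves, and the merger must change objectives but not the available actions. The data must include markets in which some firms are very small. Outside aggregative games, pre-merger firms must sell one product each. Section 5 shows that merger effects can be unidentified without the last two requirements.

The paper belongs to the literature on the identification of conduct. Bresnahan (1982), Lau (1982) and Nevo (1998) study conduct parameters. Berry and Haile (2014) show that a specified model can be falsified, and Duarte et al. (2024) develop tests among candidate models. Jaffe and Weyl (2013) approximate merger effects under general strategic variables, taking firms' conjectures as inputs. The closest question is that of Menezes and Quiggin (2013), who infer the strategy space from residual demand when demand varies randomly. We instead hold demand fixed, vary costs, and recover an unrestricted smooth map from all actions to all sales. We know of no earlier result that identifies such a map, together with profit weights, from one ownership structure.

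The mathematical tools are classical. The equations form a Goursat problem of the kind used to study orthogonal coordinates (Darboux, 1910; DeTurck and Yang, 1984). Profit weights make the problem singular, and we follow the usual plan for Fuchsian equations: show that a solution vanishes to infinite order, then apply a weighted estimate (see Baouendi and Goulaouic, 1973). No theorem from these works is needed below.

Section 2 describes the problem. Section 3 presents the model and the main theorem. Section 4 treats recovery of the supply function and stability. Section 5 gives examples and counterexamples, Section 6 covers nested logit and multiproduct firms, and Section 7 concludes.

## 2 Background: The Merger Simulation Problem

**Data-generating Process:** There are $J\ge2$ single-product firms. The researcher observes prices $p$, shares $s$ and cost shifters $w$ in many markets. As in CCMS, demand is known. We condition throughout on product characteristics and demand shocks, so prices are given by a known inverse demand $p=P(s)$. Every unknown object may depend freely on these conditioning variables. Marginal cost is
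$$c_j=\bar c_j(s_j)+w_j+\omega_j,$$
where $\bar c_j$ is an unknown continuous function and $\omega_j$ is unobserved. Equilibrium implies a relation
$$p_j=h_j(s)+w_j+\omega_j. \tag{1}$$
We call $h$ the *supply function*. Demand derivatives do not appear as arguments because, given the conditioning variables, they are functions of $s$.

**The Merger Simulation Problem:** The researcher knows $h$ before the merger and wants the equilibrium after it. Without further structure she learns little.

To see this, let $J=3$ and $P_j=1-s_j-\gamma\sum_{k\ne j}s_k$ with $0<\gamma<1$. For $r\in(-1,1)$, let firms choose actions $a_j$ that produce
$$s_1=a_1-ra_2,\qquad s_2=a_2-ra_1,\qquad s_3=a_3+r(a_1+a_2).$$
A unilateral change of action leaves the total output of the firm's rivals fixed. Each firm thus faces its Cournot residual demand, and interior equilibria are the same for all $r$, at every cost vector.

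Now merge firms 1 and 2, with all marginal costs equal to $c<1$. The merged firm faces $s_3=a_3+\frac r{1-r}(s_1+s_2)$. Its profit is concave, and the first-order conditions give
$$s_1=s_2=\frac{(1-c)(1-\gamma/2)}{1+\gamma-\gamma^2+\ell},\qquad \ell=1+\gamma\,\frac{1+r}{1-r}.$$
Pre-merger output is given by the same formula with $\ell=1$. As $r$ varies, the merger reduces the parties' output by any fraction strictly between zero and one.

**Discussion:** These games agree on all interior markups and pass-through rates, so no estimator of $h$ can separate them. However, when $r\ne0$ firm 1 has no action that keeps its sales at zero regardless of what firm 2 does. Requiring such an action turns out to remove the ambiguity, even among nonlinear games.

## 3 A Flexible Model of Conduct

### 3.1 Model Setup

A *domain* is a nonempty, relatively open set $A\subseteq\mathbb R^J_+$ that contains the box $[0,a]$ whenever it contains $a$. For a set of firms $S$, the *face* $F_S$ consists of the points with $a_k=0$ for all $k\notin S$. Faces with $|S|=1$ are *axes*. "Smooth" means $C^\infty$ up to the boundary. We write $\iota_j$ for the $j$th unit vector, $|\cdot|$ for the maximum norm, and $C$ for constants that may change from line to line. Shares range over a domain $\mathcal S$.

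**Assumption 1.** *(Known Demand)* $P_j$ is known and smooth on $\{s\in\mathcal S:s_j>0\}$. For $k\neq j$, the cross effect $B_{jk}=-\partial_kP_j$ extends smoothly to $\mathcal S$, and $B_{jk}(0)>0$.

Prices may diverge as a firm's own share vanishes, as they do under logit demand.

**Assumption 2.** *(Conduct)* Firms simultaneously choose actions $a_j$. The *game form* $s=G(a)$ is a smooth diffeomorphism from a domain $A$ onto $\mathcal S$ that satisfies
$$G_j(a)=0\iff a_j=0. \tag{Exit}$$
Firm $j$ maximizes $\sum_k\mathcal H_{jk}\pi_k$, where $\pi_k$ is firm $k$'s profit and $\mathcal H$ is a constant matrix with unit diagonal. The matrix $(\mathcal H_{jk}\,\partial_jG_k)_{j,k}$ is invertible on $A$.

Both $G$ and $\mathcal H$ are unknown. Exit implies that $G_j/a_j$ is smooth and positive. The invertibility requirement says that first-order conditions determine markups.

Let $\nu_k=P_k+s_k\partial_kP_k-c_k$ be firm $k$'s margin in excess of the Cournot margin. The differential of its profit with respect to shares is
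$$\theta_k=\nu_k\,ds_k-s_k\sum_{i\ne k}B_{ki}\,ds_i. \tag{2}$$
At an interior Nash equilibrium,
$$\sum_k\mathcal H_{jk}\,\theta_k(\partial_jG)=0,\qquad j=1,\dots,J. \tag{3}$$
These equations are linear in $\nu$. By Assumption 2 they define a smooth function $\nu(s)$ on all of $\mathcal S$. The supply function of the model $(G,\mathcal H,\bar c)$ is
$$h_j(s)=-s_j\partial_jP_j(s)+\nu_j(s)+\bar c_j(s_j). \tag{4}$$

The remaining assumptions apply only to the true model. Let $E_{kl}(a)=\theta_k(\partial_lG)$, evaluated at $\nu=\nu(G(a))$. This is the effect of $l$'s action on $k$'s profit. For $k\ne l$ it vanishes where $a_k=0$, so
$$E_{kl}=-a_ke_{kl}$$
for a smooth function $e_{kl}$. Set $e_{kk}=0$.

**Assumption 3.** *(Rivalry)* $e_{kl}>0$ on $A$ for all $k\ne l$.

Call $\mathcal H$ *regular* if its entries are positive, its principal submatrices are invertible, and the following holds. For every $S$ with $|S|\ge2$ and every $i\in S$, some $k\in S\setminus\{i\}$ satisfies
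$$\lambda_{S,i,k}:=\mathcal H_{ki}\sum_{l\in S}\frac{(\mathcal H_{SS}^{-1})_{lk}}{\mathcal H_{li}}\ \notin\{2,3,4,\dots\}. \tag{5}$$
A *common weight* $\kappa$ means that all off-diagonal entries equal $\kappa$. For $\kappa\in(0,1)$, direct inversion gives $\lambda_{S,i,k}=(1+\kappa)/(1+(|S|-1)\kappa)\le1$, so $\mathcal H$ is regular. Each $\lambda_{S,i,k}$ is a rational function of the weights, so this also shows that almost every positive $\mathcal H$ is regular.

**Assumption 4.** *(Rank)* One of the following holds.

(a) $\mathcal H=I$, and for every $S$ with $|S|\ge2$ the matrix $e_{SS}$ is invertible on $F_S$.

(b) $\mathcal H$ is regular. For every $S$ with $|S|\ge2$ and every compact subset of $F_S$, there is a $C$ such that on this subset
$$m_l(a)\,|x_l|\le C\,|E_{SS}(a)x|\quad\text{for all }x\in\mathbb R^S,\ l\in S,\qquad\text{where } m_l(a)=\sum_{k\in S\setminus\{l\}}a_k.$$

### 3.2 Discussion

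The class of game forms is large. Cournot competition is $G(a)=a$. Bertrand competition with logit demand has $a_j=e^{-\alpha p_j}$, and exit is an infinite price. Any small smooth perturbation with compact support in the interior gives another admissible game form. The model therefore has $J$ free functions of $J$ variables, as many as the supply function itself. The weights allow partial collusion of the kind studied by Miller and Weinberg (2017).

Assumption 4 says that small changes in actions can move the active firms' profits in any direction. Its normalizations account for the vanishing of $E$ when firms are small. It excludes perfect collusion, where total profit is stationary. Section 5 verifies it in standard models.

A merger replaces $\mathcal H$ with a matrix $\mathcal H^{\rm post}$ and leaves $G$ unchanged. The researcher specifies the new weights and any efficiencies, possibly as functions of the pre-merger weights and costs.

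### 3.3 Identification

**Theorem 1.** *Let $(G,\mathcal H,\bar c)$ satisfy Assumptions 1–4. Let $(\tilde G,\tilde{\mathcal H},\tilde c)$ be any model that satisfies Assumption 2 and has the same demand and the same supply function on the interior of $\mathcal S$. Then $\tilde c=\bar c$, $\tilde{\mathcal H}=\mathcal H$, and*
$$\tilde G(a)=G\big(\phi_1(a_1),\dots,\phi_J(a_J)\big)$$
*for increasing diffeomorphisms $\phi_j$. In every market with positive pre-merger shares, and for every $\mathcal H^{\rm post}$, the two models therefore have the same set of post-merger Nash equilibrium outcomes.*

*Costs and weights are identified under Assumptions 1 and 2 alone.*

*Proof.* **Step 1: costs.** On axis $j$, Exit gives $s_k=0$ and $\partial_jG_k=0$ for $k\ne j$. Equation $j$ of (3) reduces to $\nu_j\,\partial_jG_j=0$. So $\nu_j=0$ on that axis, and in particular $\nu(0)=0$. Since $h_j$ is continuous where $s_j>0$, it is known on the axis, and (4) gives
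$$\bar c_j(t)=h_j(t\iota_j)+t\,\partial_jP_j(t\iota_j).$$
The same formula holds in the alternative model, so $\tilde c=\bar c$. By (4) and continuity, the two models have the same $\nu$ on $\mathcal S$. Hence they have the same forms $\theta_k$.

**Step 2: weights.** By Exit, $DG(0)$ is diagonal with positive diagonal entries. Expand equation $j$ of (3) at the origin, use $\nu(0)=0$, and divide by $\partial_jG_j(0)$:
$$\nu_j(s)=\sum_{k\ne j}\mathcal H_{jk}B_{kj}(0)\,s_k+O(|s|^2).$$
Thus $\mathcal H_{jk}=\partial_k\nu_j(0)/B_{kj}(0)$ whatever the game form, and $\tilde{\mathcal H}=\mathcal H$.

**Step 3: an equation for the game form.** The diffeomorphism $\Phi=G^{-1}\circ\tilde G$ preserves every face. Put $\phi_j(t)=\Phi_j(t\iota_j)$. Relabeling actions multiplies each equation in (3) by a positive factor, so we may relabel the alternative model's actions to make every $\phi_j$ the identity. Let $V=\Phi-\mathrm{id}$. Then $V=0$ on the axes, and $V_k=0$ wherever $a_k=0$. We must show that $V\equiv0$.

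Let $b=-\mathcal HE$. The true first-order conditions say that $b_{ll}=0$, that is, $E_{ll}=\sum_{k\ne l}\mathcal H_{lk}a_ke_{kl}$. Substituting,
$$b_{jl}=\sum_{k\ne l}(\mathcal H_{jk}-\mathcal H_{jl}\mathcal H_{lk})\,a_ke_{kl}. \tag{6}$$
The chain rule gives $\partial_j\tilde G=\sum_l\partial_lG(\Phi)\,\partial_j\Phi_l$. Also $\partial_j\Phi_l=\partial_jV_l$ for $l\ne j$. The first-order conditions of the alternative model therefore read
$$\sum_{l\ne j}b_{jl}(\Phi)\,\partial_jV_l=0,\qquad j=1,\dots,J. \tag{7}$$

**Step 4: uniqueness.** We show that $V=0$ on $F_S$ by induction on $|S|$. This holds for $|S|=1$. Let $|S|\ge2$ and suppose that $V$ vanishes on all smaller faces. On $F_S$ the components $V_k$ with $k\notin S$ vanish, so we discard those indices. Fix a box $K=[0,\bar a]\subset F_S$ with $\bar a_k>0$ for $k\in S$.

Under Assumption 4(a), $b_{jl}=a_je_{jl}$. Divide (7) by $\Phi_j$ in the interior of the domain and extend by continuity:
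$$\sum_{l}e_{jl}(\Phi)\,\partial_jV_l=0. \tag{8}$$
Set $v=e_{SS}(\Phi)V$. The rank condition gives $|V|\le C|v|$ on $K$. By (8),
$$\partial_jv_j=\sum_l\partial_j\big[e_{jl}(\Phi)\big]V_l,\qquad\text{so}\qquad|\partial_jv_j|\le C|v|.$$
The induction hypothesis gives $v_j=0$ where $a_j=0$. For $L>0$, let $M=\max_K\exp(-L\sum_ka_k)\,|v(a)|$. Integrating in $a_j$ yields
$$|v_j(a)|\le\frac{CM}{L}\exp\Big(L\sum_ka_k\Big),$$
so $M\le CM/L$. Taking $L>C$ gives $M=0$. Hence $V=0$ on $K$, and such boxes cover $F_S$.

Under Assumption 4(b), the same induction step is Lemma A in the Appendix.

Finally, both models infer the same market-level costs from $w+\omega=p-h(s)$. They thus define the same payoffs up to a relabeling of each firm's actions. Such a relabeling preserves Nash equilibrium outcomes under any weights. ∎

## 4 Recovering the Supply Function

Theorem 1 can be combined with any method that identifies $h$. The method below integrates over the instruments, an idea used for simultaneous equations by Berry and Haile (2014). It requires a shifter measured in money per unit, such as a tax. Let $\Gamma=P-h$ on the interior $\mathcal S^\circ$, so that (1) reads $\Gamma(s)=w+\omega$.

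**Assumption 5.** *(Cost Shifters)* The map $\Gamma$ is one-to-one, and the outcome is $\Gamma^{-1}(w+\omega)$ whenever $w+\omega\in\Gamma(\mathcal S^\circ)$. The shock $\omega$ has mean zero and is independent of $w$. The shifter $w$ has a density that is positive on a set $\mathcal W\supseteq\Gamma(\mathcal S^\circ)-\operatorname{supp}\omega$.

**Proposition 1.** *Under Assumptions 1, 2 and 5, for every $s^0\in\mathcal S^\circ$,*
$$P(s^0)-h(s^0)=\lim_{O\downarrow s^0}\frac{\int_{\mathcal W}w\,\Pr(s\in O\mid w)\,dw}{\int_{\mathcal W}\Pr(s\in O\mid w)\,dw},$$
*where $O$ ranges over open balls centered at $s^0$. If Assumptions 3 and 4 also hold, the distribution of pre-merger $(s,w)$ identifies costs, weights, the game form up to relabeling, and all post-merger equilibria.*

*Proof.* By invariance of domain, $\Gamma(O)$ is open and so has positive volume. Independence gives $\Pr(s\in O\mid w)=\Pr(\omega\in\Gamma(O)-w)$. By Fubini's theorem and the support condition, the denominator equals the volume of $\Gamma(O)$. Since $\mathbb E\omega=0$, the numerator equals $\int_{\Gamma(O)}y\,dy$. The ratio is the centroid of $\Gamma(O)$, which tends to $\Gamma(s^0)$. Theorem 1 gives the last claim. ∎

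Less support gives a local conclusion. Suppose $h$ is known only on $G(U)$, where $U\subset A$ is a smaller domain and $G(U)$ contains the projections of its points on the axes. Then the game form is still identified on $U$.

Indeed, Steps 1 and 2 are unchanged, and Step 4 gives $\Phi=\mathrm{id}$ on every box contained in the relatively open set $\Phi^{-1}(U)$. Fix an interior $a\in U$. The set of $t\in[0,1]$ for which $\Phi^{-1}=\mathrm{id}$ on $[0,ta]$ is therefore open. It is also closed and contains $0$, so it contains $1$. For logit Bertrand competition, this means that only outcomes with prices above a floor are needed.

### 4.1 Stability

An estimated game will fit the margins only approximately. When firms maximize their own profits, an approximate fit is enough.

**Proposition 2.** *Let $(G,I)$ satisfy Assumptions 1–3 and 4(a). Let $(\tilde G,I)$ satisfy Assumption 2, with excess margins $\tilde\nu$, and relabel its actions as in Step 3. Fix a box $K$ with nonempty interior in its domain, and suppose that $|\tilde\nu_j-\nu_j|\le\delta s_j$ on $\tilde G(K)$ for all $j$. Then*
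$$\sup_K|\Phi-\mathrm{id}|\le C\delta.$$
*The constant depends only on the true model, $K$, a compact set containing $\Phi(K)$, and a bound on $D\Phi$. If $\Phi$ is also bounded in $C^n(K)$ with $n\ge2$, then $\sup_K|D\Phi-I|\le C\delta^{1-1/n}$, with $C$ depending on that bound as well.*

*Proof.* By (2) and the alternative model's first-order conditions, $\theta_j(\partial_j\tilde G)=(\nu_j-\tilde\nu_j)\,\partial_j\tilde G_j$. The left side equals $-\Phi_j\sum_le_{jl}(\Phi)\,\partial_jV_l$, and $s_j/\Phi_j$ is bounded. So (8) holds with an error of at most $C\delta$.

Repeat Step 4 with the induction hypothesis $|V|\le C\delta$ on smaller faces. Now $|\partial_jv_j|\le C|v|+C\delta$, and $|v_j|\le C\delta$ where $a_j=0$. Hence $M\le C\delta+CM/L$, which proves the first bound. The second follows from the interpolation inequality $\|DV\|_\infty\le C\|V\|_\infty^{1-1/n}\|V\|_{C^n}^{1/n}$. ∎

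At a given $s$, the post-merger conditions (3) of the two games differ only through the factor $D\Phi$. Suppose $(\mathcal H^{\rm post}_{jk}\partial_jG_k)$ is invertible on the relevant compact set. Then, for small $\delta$, post-merger margins differ by $O(\delta^{1-1/n})$.

## 5 Examples and Counterexamples

### 5.1 Standard Models

**Proposition 3.** *Suppose Assumptions 1–3 hold with a common weight $\kappa\in[0,1)$. Assumption 4 holds if $J\le3$. It also holds for any $J$ if $e_{kl}=f_kg_l$ for $k\ne l$, with positive functions $f_k$ and $g_l$.*

*Proof.* Let $\kappa=0$. A $2\times2$ or $3\times3$ matrix with zero diagonal and positive off-diagonal entries has nonzero determinant. In the product case, $e_{SS}=\operatorname{diag}(f)(\mathbf1\mathbf1'-I)\operatorname{diag}(g)$ is invertible.

Let $\kappa>0$ and work in the relative interior of $F_S$. Put $\eta_l=\sum_{k\in S}a_ke_{kl}$ and $\Pi_{kl}=a_ke_{kl}/\eta_l$. Then $\Pi$ is column-stochastic with zero diagonal, and
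$$E_{SS}=(\kappa I-\Pi)\operatorname{diag}(\eta).$$
On compact sets $\eta_l$ is comparable to $m_l$, so it suffices to bound $|\det(\kappa I-\Pi)|$ away from zero. For $|S|=2$ it equals $1-\kappa^2$. For $|S|=3$ it equals $(1-\kappa)(\kappa^2+\kappa+\det\Pi)$, and $\det\Pi\ge0$.

In the product case, $\Pi$ is similar to $D(\mathbf1\mathbf1'-I)D$ for a positive diagonal matrix $D$. By Sylvester's law of inertia it has one positive eigenvalue, which must be $1$, and the others are negative. So $|\det(\kappa I-\Pi)|\ge(1-\kappa)\kappa^{|S|-1}$. The required inequality extends to the boundary by continuity. ∎

**Cournot competition.** Here $G(a)=a$ and $e_{kl}=B_{kl}$. The product condition holds for logit demand, for homogeneous goods, and for symmetric linear demand.

**Bertrand competition with mixed logit demand.** Let $a_j=e^{-\alpha p_j}$ with $\alpha>0$, and
$$G_j(a)=a_j\,\mathbb E\Big[\frac{z_j}{1+z\cdot a}\Big].$$
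The taste vector $z$ has any distribution with compact support in $(0,\infty)^J$. The map $G$ is a bijection onto $\{s\ge0:\sum_js_j<1\}$, by the inversion of Berry (1994) applied to each face. Its Jacobian is strictly diagonally dominant, so it is a diffeomorphism.

Assumption 1 holds because $\alpha P_j=-\log s_j+\log(G_j/a_j)$, and $\alpha B_{jk}(0)=\mathbb E[z_jz_k]/(\mathbb Ez_j\,\mathbb Ez_k)$. For weights in $[0,1]$, the markups $\mu$ solve
$$\sum_k\mathcal H_{jk}\,\partial_jG_k\,\mu_k=G_j/(\alpha a_j).$$
The matrix has nonpositive off-diagonal entries and positive row sums. It is therefore invertible, and $\mu>0$. Hence
$$e_{kl}=\mu_k\,\mathbb E\big[z_kz_l/(1+z\cdot a)^2\big]>0.$$
With a common weight $\kappa\in[0,1)$, Theorem 1 covers every triopoly in this class. For simple logit it covers any number of firms. This includes the Bertrand and profit-weight models simulated by CCMS.

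### 5.2 Limits of Identification

Section 2 showed that Exit cannot be dropped. The next examples all satisfy Exit. In each, the true game is Cournot on $[0,1)^J$ with $P_j=1-s_j-\sum_{k\ne j}B_{jk}s_k$ and constant marginal costs in a bounded set. The matrix $B$ is symmetric with zero diagonal. Its other entries equal a small $\gamma>0$ unless stated otherwise. Firms 1 and 2 merge, and $s^*$ is an interior post-merger equilibrium.

**Proposition 4.** *In each case below, there is a smooth game form satisfying Exit that matches the stated pre-merger data, but under which $s^*$ is not a post-merger equilibrium.*

*(i) (Interior data.) $J=3$, and the data are the margins on any given compact subset of $\mathcal S^\circ$.*

*(ii) (Rank failure.) $J=4$, $B_{12}=B_{34}=2\gamma$, and the data are all margins.*

*(iii) (A multiproduct rival.) $J=4$, $B_{24}=2\gamma$, one firm owns products 3 and 4, and the data are all margins.*

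*Proof.* Take $\tilde G(a)=a+\varepsilon\chi(a)v$ with $\chi(s^*)=0$ and $\partial_1\chi(s^*)\neq0$, as follows.

- In (i), $v=(0,1,-1)$. The function $\chi$ has compact support in the open cube and equals $a_1-s_1^*$ near $s^*$ and near the given set.
- In (ii), $v=(1,1,-1,-1)$, and $\chi$ has compact support in the open cube.
- In (iii), $v=(0,0,1,-1)$. The function $\chi$ does not depend on $a_2$ and has compact support in $(0,1)^3$ in the other variables.

For small $\varepsilon\ne0$, the map $\tilde G$ is a diffeomorphism that satisfies Exit. Its first-order conditions determine margins, and each firm's profit remains strictly concave in its own actions.

Let $\Theta_f$ be the sum of the forms $\theta_k$ over firm $f$'s products, at Cournot margins. Since $\partial_j\tilde G=\iota_j+\varepsilon(\partial_j\chi)v$, these margins solve the new first-order conditions if $(\partial_j\chi)\,\Theta_f(v)=0$ for each product $j$ of each firm $f$. For a single-product firm, $\Theta_j(v)=-s_j(Bv)_j$.

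In (i), $(Bv)_1=0$, and $\partial_2\chi=\partial_3\chi=0$ near the given set. In (ii), $Bv=0$. In (iii), $(Bv)_1=0$ and $\partial_2\chi=0$, while the two-product firm has $\Theta_f(v)=0$ by its own Cournot conditions. So the pre-merger data are matched.

At $s^*=\tilde G(s^*)$, the merged firm's form is $-\sum_{k\ge3}(s_1^*B_{1k}+s_2^*B_{2k})\,ds_k$. Its value at $v$ is $\gamma(s_1^*+s_2^*)$ in (i), $2\gamma(s_1^*+s_2^*)$ in (ii), and $\gamma s_2^*$ in (iii). None of these is zero, so the first-order condition for $a_1$ fails. ∎

Part (i) applies to every local statistic. Markups and pass-through rates of all orders, even on a region containing both the pre- and post-merger outcomes, do not determine the effect of a merger.

## 6 Application: Nested Logit and Multiproduct Firms

The airline application in CCMS uses nested logit demand with all inside goods in one nest. This demand violates Assumption 1 at the origin. A separate argument covers it and also allows multiproduct firms. It uses the aggregative structure emphasized by Nocke and Schutz (2018).

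Let the products be partitioned among at least two firms. Firm $f$ chooses $a_f=(a_j)_{j\in f}$ to maximize its own total profit. Demand need only be $C^1$ on $\mathcal S^\circ$. A game form need only be a homeomorphism of domains that satisfies Exit and is a $C^1$ diffeomorphism between the interiors. Here we take pre-merger margins as data. Step 1 recovers them whenever they tend to monopoly margins as the other products' shares vanish.

Call the true game *aggregative* if two conditions hold. First, $(p_j,s_j)$ depends on $a$ only through $a_j$ and $X=\sum_ka_k$. Second, at every interior outcome, with the margins that solve the first-order conditions, each firm's profit has a nonzero derivative with respect to $X_{-f}=\sum_{k\notin f}a_k$.

Bertrand competition with one-nest nested logit demand is an example. With nesting parameter $\rho\in[0,1)$ and qualities $\xi_j$, take
$$a_j=\exp\Big(\frac{\xi_j-\alpha p_j}{1-\rho}\Big),\qquad s_j=\frac{a_jX^{-\rho}}{1+X^{1-\rho}}.$$
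The second condition holds because margins are positive. Cournot competition with this demand is also aggregative.

**Theorem 2.** *Let the true game be aggregative. Let $\tilde G$ be any game form, aggregative or not, whose first-order conditions hold with the true pre-merger margins at every interior outcome. After any merger, every interior solution of the true first-order conditions also solves those of $\tilde G$. The two games thus have the same post-merger margins wherever the first-order conditions of both determine margins.*

*Proof.* Let $\Phi=G^{-1}\circ\tilde G$ and $Y_f=\sum_{j\in f}\Phi_j$. By the true first-order conditions, the differential of $f$'s profit is a nonzero multiple of $dX_{-f}$. The conditions for $\tilde G$ then say that $\sum_{g\ne f}Y_g$ has zero derivative in $a_f$ in the interior.

Put $V_g(a)=Y_g(a)-Y_g(a_g,0)$, where $(a_g,0)$ sets the other firms' actions to zero. Integrating along the segment to $a_f=0$ and using continuity gives, on the whole domain,
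$$\sum_{g\ne f}V_g(a)=\sum_{g\ne f}V_g(0,a_{-f}). \tag{9}$$

We show that $V(a)=0$ by induction on the size of $S=\{f:a_f\ne0\}$. Exit gives $V_g(a)=0$ for $g\notin S$, and the case $|S|\le1$ follows from the definition of $V$. If $|S|\ge2$, the right side of (9) vanishes for every $f\in S$ by the induction hypothesis. Since $\mathbf1\mathbf1'-I$ is invertible in dimension $|S|$, we get $V(a)=0$.

Hence $Y_f$ depends only on $a_f$. Let $m$ be a post-merger firm, that is, a union of pre-merger firms. Changing its actions in $\tilde G$ leaves $X_{-m}$ fixed. At a solution of the true post-merger conditions, the differential of its profit is a multiple of $dX_{-m}$. So its first-order conditions in $\tilde G$ hold as well. ∎

## 7 Conclusion

A flexible supply function contains more information than the ownership structure under which it was measured. When firms play a smooth Nash game and can exit, it determines their strategic variables and objectives, and with them the effect of a merger that has never been observed. The information comes from linking markets with small firms to markets with large ones.

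Several cases remain open. Theorem 1 identifies any weight matrix, but it does not identify the game form when some cross-weights are zero and others are not. Assumption 1 generally excludes random coefficients on price. Finally, Proposition 2 is a deterministic bound, and we have not developed sampling theory for the estimated game.

## Appendix A: The Induction Step with Profit Weights

**Lemma A.** *In Step 4 of the proof of Theorem 1, Assumption 4(b) implies that $V=0$ on $K$.*

*Proof.* We work within $K$. All indices lie in $S$, and we write $\mathcal H$ for $\mathcal H_{SS}$. By the induction hypothesis, $V$ vanishes wherever some $a_k=0$.

Let $\beta=b(\Phi)$ and $\tau_{jlk}=\mathcal H_{jk}-\mathcal H_{jl}\mathcal H_{lk}$. Since $\Phi_k/a_k$ is smooth and positive, (6) and (7) give
$$\beta_{jl}=\sum_{k\ne l}\tau_{jlk}\,a_k\,\varepsilon_{kl}(a),\qquad\beta_{jj}=0,\qquad\sum_l\beta_{jl}\,\partial_jV_l=0, \tag{A1}$$
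where the functions $\varepsilon_{kl}$ are smooth and positive. On $F_S$ we have $b_{SS}=-\mathcal HE_{SS}$, and $\mathcal H$ is invertible. Also $m_l(\Phi(a))$ is comparable to $m_l(a)$. Assumption 4(b) therefore gives
$$m_l(a)\,|x_l|\le C\,|\beta(a)x|\qquad\text{for all }x. \tag{A2}$$

We prove, by induction on $|T|$, that all derivatives of $V$ vanish on $F_T$ for every nonempty $T\subseteq S$. The case $T=S$ is the lemma.

**The axes.** Label the firms so that $T=\{1\}$ and $\lambda:=\lambda_{S,1,2}$ satisfies (5). Put $t=a_1$. Take Taylor expansions in $(a_k)_{k\ge2}$, with coefficients that are smooth functions of $t$.

Order the exponents by total degree and then lexicographically, with higher powers of $a_2$ first. This is a well-ordering that respects addition. Its first two elements are $0$ and $\iota_2$.

Suppose the expansion of $V$ is nonzero. Let $\alpha$ be the first exponent at which the coefficient $u(t)$ of
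$$(a_2V_1,\,V_2,\,V_3,\dots)$$
is not identically zero. Because $V$ vanishes on the coordinate hyperplanes, $u(0)=0$ and $\alpha_k\ge1$ for every $k\ge2$. For the same reason, $u_1\equiv0$ if $\alpha_2=1$.

From now on evaluate the $\varepsilon_{kl}$ on the axis. For $l\ge2$, the constant term of $\beta_{jl}$ is $\tau_{jl1}\,t\,\varepsilon_{1l}$. The entry $\beta_{j1}$ has no constant term, and its coefficient on $a_2$ is $\tau_{j12}\,\varepsilon_{21}$. Define
$$y_1=\varepsilon_{21}u_1,\qquad y_l=t\,\varepsilon_{1l}u_l\quad(l\ge2),\qquad n=\max\{\alpha_2,2\}.$$
For $j\ge2$, multiply equation $j$ of (A1) by $a_j$, take the coefficient at $\alpha$, and divide by $\alpha_j$:
$$\sum_{l\ge2}\tau_{jl1}\,y_l+\Big(1-\frac{\mathbf 1\{j=2\}}{n}\Big)\tau_{j12}\,y_1=0. \tag{A3}$$
We may write $n$ in place of $\alpha_2$ because $y_1=0$ when $\alpha_2=1$. The coefficient at $\alpha$ in equation 1 gives, for $t>0$,
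$$\sum_{l\ge2}\tau_{1l1}\,\varepsilon_{1l}\,u_l'=0. \tag{A4}$$

Let $\Lambda$ be the constant matrix whose first row sends $y$ to $\sum_{l\ge2}\tau_{1l1}y_l$ and whose other rows are the left sides of (A3). We claim that $\Lambda$ is invertible. Given $y$, set
$$x_1=\sum_{l\ge2}y_l-\mathcal H_{12}y_1,\qquad x_l=-\mathcal H_{l1}y_l+\mathbf 1\{l=2\}\,y_1\quad(l\ge2).$$
Let $d=1-\mathcal H_{12}\mathcal H_{21}$, which is nonzero by regularity. Direct substitution gives
$$\Lambda y=\mathcal Hx-\frac{d\,y_1}{n}\,\iota_2,\qquad\sum_l\frac{x_l}{\mathcal H_{l1}}=\frac{d\,y_1}{\mathcal H_{21}}.$$
If $\Lambda y=0$, the first identity gives $x=(d\,y_1/n)\,\mathcal H^{-1}\iota_2$. The second then gives $(n-\lambda)y_1=0$. By (5), $y_1=0$. Hence $x=0$, and so $y=0$. This proves the claim.

Now let $\psi=\sum_{l\ge2}\tau_{1l1}\varepsilon_{1l}u_l$. By (A3), $\Lambda y=t\psi\,\iota_1$. Thus $|y|\le Ct|\psi|$, and $|u_l|\le C|\psi|$ for $l\ge2$. By (A4),
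$$\psi'=\sum_{l\ge2}\tau_{1l1}\,\varepsilon_{1l}'\,u_l,\qquad\text{so}\qquad|\psi'|\le C|\psi|.$$
Since $\psi(0)=0$, Gronwall's inequality gives $\psi\equiv0$. Then $y\equiv0$ and $u\equiv0$, a contradiction.

**Faces with $|T|\ge2$.** Expand $V$ in the variables $(a_k)_{k\notin T}$. Suppose some coefficient is not identically zero. Choose such a coefficient $W(a_T)$ whose exponent $\alpha$ has the least total degree. If $T=S$, simply take $W=V$. As before, $\alpha_k\ge1$ for all $k\notin T$.

In equation $j$ of (A1), take the coefficient at $\alpha$ if $j\in T$, and at $\alpha-\iota_j$ if $j\notin T$. On $F_T$ this gives
$$\sum_l\beta_{jl}\,\partial_jW_l=0\quad(j\in T),\qquad\sum_l\beta_{jl}W_l=0\quad(j\notin T).$$
Let $v=\beta W$, so that $v_j=0$ for $j\notin T$. For $j\in T$,
$$\partial_jv_j=\sum_{l\ne j}(\partial_j\beta_{jl})\,W_l.$$
Since $m_l(a)\ge a_j$ for $l\ne j$, inequality (A2) gives
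$$|\partial_jv_j|\le C|v|/a_j. \tag{A5}$$

By the induction on $|T|$, all derivatives of $W$ vanish where $a_k=0$, for each $k\in T$. Taylor's theorem gives $|v|\le C_La_k^{L|T|}$ for each such $k$ and every integer $L$. Taking the geometric mean over $k$ shows that
$$M=\sup\ |v(a)|\Big/\prod_{k\in T}a_k^L$$
is finite, where the supremum is over the points of $F_T\cap K$ with $a_k>0$ for all $k\in T$.

Integrating (A5) in $a_j$ from zero gives $M\le CM/L$, with $C$ independent of $L$. So $M=0$ for $L>C$, and $v=0$. At these points every $m_l$ is positive, because $|T|\ge2$. Hence (A2) and continuity give $W\equiv0$, a contradiction. ∎
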